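\documentclass[10pt,leqno]{amsart}
\usepackage{amssymb,amsthm,amsmath,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{introdefinition}{Definition}
\numberwithin{equation}{section}
\newcommand{\D}{\mathbb{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Hh}{\mathbb{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}

\begin{document}
\title[The dichotomy for unimodular ideal polyhedra]
{Unimodular random ideal hyperbolic polyhedra: an elementary proof of the dichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ge, Lu, Wang and Zhou showed that the expected geometric characteristic decides
whether a unimodular random infinite ideal polyhedron is parabolic or hyperbolic.
Their proof rests on the dichotomy theorem for unimodular planar maps, and on
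existence and rigidity theorems for infinite circle patterns. We give an
elementary proof that uses none of these. It applies the mass transport principle
to a monotone limit of finite radius functions, which is canonical by
construction. The tameness hypothesis is not needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Rivin \cite{Riv96} characterized finite convex ideal polyhedra in $\Hh^3$ by their
dihedral angles. For infinite polyhedra there is also a type problem, since the
vertices must accumulate on the sphere at infinity. Ge-Lu-Wang-Zhou \cite{GLWZ}
solved this problem for unimodular random polyhedra. We give a simpler proof of
their classification theorem, both for polyhedra and in its stronger form for
graphs \cite[Theorems 1.2 and 1.3]{GLWZ}.

\subsection{Random ideal polyhedra and the geometric characteristic}
An infinite \emph{ideal hyperbolic polyhedron} (IHP) $P$ is \emph{parabolic} if its
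vertices have a single accumulation point. It is \emph{hyperbolic} if their
accumulation set is a circle and they all lie on one side of it. If $\Theta_P$
denotes the exterior dihedral angles, the \emph{geometric characteristic} of a face
$f$ is
\[
T_P(f)=2\pi-\sum_{e\subset\partial f}\Theta_P(e).
\]
We call $P$ \emph{uniformized} if the circles spanned by its faces form, in a suitable
projection, a locally finite pattern in the plane $\C$ or in the unit disk $\D$.

\begin{theorem}[Geometric dichotomy]\label{thm:ihp}
Let $(P,f_\rho)$ be an ergodic unimodular random rooted infinite IHP with
$\sup_e\Theta_P(e)<\pi$ almost surely and $\E[\deg(f_\rho)]<\infty$. Then
$\E[T_P(f_\rho)]\le0$, and:
\begin{enumerate}
\item $\E[T_P(f_\rho)]=0$ if and only if $P$ is almost surely parabolic;
\item $\E[T_P(f_\rho)]<0$ if and only if, almost surely, some hyperbolic IHP has the
combinatorics and angles of $P$. If $P$ is uniformized, this holds if and only if
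$P$ itself is almost surely hyperbolic.
\end{enumerate}
\end{theorem}

The polyhedron that \cite{GLWZ} attaches to given angle data is uniformized, so this
contains their statement. Some such convention is needed in (2), because the same
angles can also be realized with an accumulation set that is not round
\cite[Corollary 1.5]{DLY}.

\subsection{Ideal angled graphs and the classification theorem}
The polyhedra in question are those whose dual graph, marked with the dihedral
angles, is of the following kind. Unimodularity refers to this marked map.

\begin{introdefinition}[IAG]
Let the simple graph $G=(V,E)$ be the $1$-skeleton of a locally finite cell
decomposition of the plane in which each face is bounded by a simple cycle. Let
$\Theta:E\to(0,\pi)$ and put $\theta_e=\pi-\Theta(e)$. The pair $(G,\Theta)$ is an
\emph{ideal angled graph} (IAG) if every simple cycle $\gamma$ satisfies
\[
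(C_1)\quad\sum_{e\in\gamma}\theta_e=2\pi\ \text{ if $\gamma$ bounds a face},
\qquad
(C_2)\quad\sum_{e\in\gamma}\theta_e>2\pi\ \text{ otherwise}.
\]
\end{introdefinition}

The characteristic becomes $T(v)=2\pi-\sum_{e\ni v}\Theta(e)$. The other terms in the
next theorem are recalled in Section~\ref{sec:prelim}.

\begin{theorem}[Dichotomy for unimodular IAGs]\label{thm:iag}
Let $(G,\rho,\Theta)$ be an ergodic unimodular random rooted IAG with
$\E[\deg(\rho)]<\infty$. Then $\E[T(\rho)]\le0$. The following are equivalent, and so
are the alternatives in parentheses:
\begin{enumerate}
\item $\E[T(\rho)]=0$ \textup{(}$\E[T(\rho)]<0$\textup{)};
\item $G$ is invariantly amenable \textup{(}invariantly non-amenable\textup{)};
\item $G$ is almost surely VEL-parabolic \textup{(}VEL-hyperbolic\textup{)}.
\end{enumerate}
When $\sup_e\Theta(e)<\pi$, one may add
\begin{enumerate}\setcounter{enumi}{3}
\item $(G,\Theta)$ is almost surely ICP-parabolic \textup{(}ICP-hyperbolic\textup{)}.
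\end{enumerate}
When $G$ has bounded degree, one may add
\begin{enumerate}\setcounter{enumi}{4}
\item $G$ is almost surely recurrent \textup{(}transient\textup{)}.
\end{enumerate}
With no bound on angles or degrees, $\E[T(\rho)]<0$ whenever $(G,\Theta)$ is almost
surely ICP-hyperbolic.
\end{theorem}

In \cite{GLWZ} both theorems also assume \emph{tameness}, that is, a uniform gap in
$(C_2)$.

\subsection{The limit radius}
For a finite set $W\subset V$, put horocycles at the vertices outside $W$ and solve for
the hyperbolic radii $r_W$ of the circles in $W$. As $W$ grows, $r_W$ decreases to a
limit $r\ge0$. This limit involves no choices, so it can be used in a mass transport
without knowing that circle patterns are unique. When $\sup\Theta<\pi$ there are two
cases.

If $r>0$, a transport of angles shows that $-\E[T(\rho)]$ is an expected hyperbolic
area, and a transport of areas shows that the limiting circles fill $\D$.

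If $r\equiv0$, the Euclidean diameters of the circles in the finite patterns are
admissible for vertex extremal length and tend weakly to $0$ in $\ell^2$. By Mazur's
lemma, $G$ is VEL-parabolic.

Together these give the first implication in the cycle
\begin{equation}\label{eq:cycle}
\E[T(\rho)]\ge0\ \Longrightarrow\ \text{VEL-parabolic}\ \Longrightarrow\
\text{invariantly amenable}\ \Longrightarrow\ \E[T(\rho)]=0 .
\end{equation}
The second implication is a general fact about graphs, and the third is Euler's
formula. Barycentric subdivision removes the bound on the angles from
\eqref{eq:cycle}.

\subsection{Background and related work}
The model for these theorems is the degree-six dichotomy for triangulations of
Angel-Hutchcroft-Nachmias-Ray \cite{AHNR16}. They transport the angles of a circle
packing, which are well defined by rigidity. The proof in \cite{GLWZ} takes
(1)--(3) of Theorem~\ref{thm:iag} from the dichotomy theorem for unimodular planar
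maps \cite{map}. For (4) it adapts the angle transport, using the existence theory
of Ge-Yu-Zhou \cite{GYZ} and the Euclidean and hyperbolic rigidity theorems of
\cite{Buck19,GYZ}. We use none of these theorems. Beyond textbook material and the
dictionary between polyhedra and circle patterns, we quote only the facts
(F1)--(F3) of Section~\ref{sec:prob}, which do not involve planarity. In particular
we prove that a locally finite pattern exists almost surely. The deterministic
results of \cite{GYZ} and of Du-Li-Yu \cite{DLY} give such a pattern when $G$ has
bounded degree or is trivalent, respectively.

Most of our local tools are known in some form, and we reprove them. Monotone
limits of radii and Perron's method come from Beardon-Stephenson \cite{BS90,BS91}
and Bowers \cite{Bow93}, and comparison by areas from Thurston \cite{Thu}. Inequalities
like Lemma~\ref{lem:euler} occur in \cite{BobSpr04}. The finite patterns and a local
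Ring Lemma are in \cite{GYZ}, and sectors are compared as in our proof in
\cite[Lemma 3.11]{DLY}. The homothety, Voronoi and covering arguments below also
appear, for trivalent $G$, in \cite[Section 3]{DLY}. A Euclidean version of
Lemma~\ref{lem:area}(a) is in \cite{GLWZ}. Lemma~\ref{lem:carrier} is one direction of
B\"ucking's type criterion \cite[Section 5]{Buck19}, which follows He-Schramm
\cite{HS95}. What we add is the route: the two transports on the limit radius, the
weak convergence argument, and the reduction to the constant angle $\pi/3$.

\medskip
\noindent\textbf{Organization of the paper.}
Section 2 fixes the definitions. Section 3 constructs the limit radius, and
Section 4 describes the geometry of the two cases. The theorems are proved in
Section 5, and Section 6 contains two comments.

\section{Preliminaries}\label{sec:prelim}

\subsection{Ideal angled graphs}
Every finite set of vertices lies in the interior of a closed disk bounded by a
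cycle of $G$. Indeed, take a finite family of faces, connected across edges, that
includes all faces at these vertices. Their edges form a $2$-connected graph, whose
outer face is bounded by a cycle.

\begin{lemma}\label{lem:euler}
For every finite nonempty $W\subset V$,
\[
\sum_{e\subset W}\Theta(e)<\pi|W|<\sum_{e\cap W\ne\varnothing}\Theta(e).
\]
\end{lemma}

\begin{proof}
Let $H$ be a finite subgraph with $c\ge1$ components and outer face $\Phi_\infty$. For a
face $\Phi$ of $H$, let $\theta(\Phi)$ be the sum of $\theta_e$ over the sides of edges
facing $\Phi$. Since $H$ has $|E(H)|-|V(H)|+c$ bounded faces,
\[
2\sum_{e\in E(H)}\Theta(e)
=2\pi\bigl(|V(H)|-c\bigr)-\theta(\Phi_\infty)
-\sum_{\Phi\ne\Phi_\infty}\bigl(\theta(\Phi)-2\pi\bigr).
\]
The boundary of a bounded face contains a cycle enclosing it. Hence each term of the
last sum is nonnegative. It is zero if $\Phi$ is a face of $G$, and positive if $\Phi$
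contains a vertex of $G$. The subgraph induced by $W$ gives the first inequality.
For the second, let $H$ be the part of $G$ in a disk as above with $W$ in its
interior. Subtract the identity for $H-W$ from that for $H$, noting that these
graphs have the same outer face.
\end{proof}

\subsection{Ideal circle patterns and ideal polyhedra}\label{sec:icp}
An \emph{ideal circle pattern} (ICP) for $(G,\Theta)$ consists of closed round disks
$D_v\subset\C$, with boundaries $C_v$, and a point $p_f$ for each face $f$, subject to
two conditions.
\begin{itemize}
\item If the edge $e=vw$ separates the faces $f$ and $g$, then $D_v\cap D_w$ is a lens
with corners $p_f,p_g$ and angle $\Theta(e)$.
\item The arcs $C_v\cap D_w$, taken in the cyclic order of the neighbors $w$ of $v$, go
exactly once around $C_v$.
\end{itemize}
These conditions are M\"obius invariant and also make sense on the sphere.

Let $z_v$ be the center of $D_v$. For an edge $e=vw$ of a face $f$, the triangle
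$\tau(e,f)=p_fz_vz_w$ has angle $\theta_e$ at $p_f$. Its angle at $z_v$ is half the angle
subtended by $C_v\cap D_w$. We call $[z_v,p_f]$ a \emph{spoke} of $v$. The two triangles
of an edge are mirror images and form a \emph{kite}. If the disks lie in $\D$, all this
holds equally for hyperbolic centers and hyperbolic triangles.

The angles add up to $2\pi$ at each $z_v$ and each $p_f$, so the Euclidean triangles
define a local homeomorphism from the plane of $G$ to $\C$. The ICP is \emph{embedded}
if they have disjoint interiors. The map is then injective, and its image, the
\emph{carrier}, is a simply connected domain. The pair $(G,\Theta)$ is
\emph{ICP-parabolic} if it has an embedded ICP with carrier $\C$. It is
\emph{ICP-hyperbolic} if it has an embedded ICP in $\D$ with carrier $\D$. Equivalently,
the kites are locally finite in $\C$ or in $\D$.

We use the usual ICP-IHP correspondence \cite{Thu,GYZ}. An IHP with dual IAG
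$(G,\Theta)$ is the convex hull of isolated points $p_f$ of the sphere. The planes of
its faces cut off caps $D_v$, which form an ICP on the sphere and have no $p_f$ in
their interiors. Conversely, in an embedded ICP with carrier $\C$ or $\D$ no $p_f$ is
interior to a disk, by Delaunay's lemma, and the convex hull of the $p_f$ is an IHP
with dual $(G,\Theta)$.

\subsection{Hyperbolic triangles}
For $a,b\in(0,\infty]$, consider the hyperbolic triangle in which sides of lengths $a$
and $b$ enclose the angle $\theta_e$. Let $A_e(a,b)$ be its area and $\ph_e(a,b)$ its
angle at the far end of the side $a$. Then $\ph_e(\infty,b)=0$, and
\begin{gather}
\cot\ph_e(a,b)=\frac{\sinh a\coth b+\cosh a\cos\Theta(e)}{\sin\Theta(e)}
\qquad(a<\infty),\notag\\
\ph_e(a,b)+\ph_e(b,a)+A_e(a,b)=\Theta(e).\label{eq:tri}
\end{gather}
So $\ph_e$ is continuous, strictly decreasing in $a$ and nondecreasing in $b$. By
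inclusion of triangles, $A_e$ is strictly increasing in each variable. The formulas
also give
\begin{equation}\label{eq:lim}
A_e(a,b)\to0\ \text{ as }a\to0,\qquad
\ph_e(a,b)\to0\ \text{ as }b/\min(a,1)\to0 .
\end{equation}
For $s:V\to(0,\infty]$ put $\sigma_v(s)=\sum_{w\sim v}\ph_{vw}(s(v),s(w))$. The
hyperbolic radii of an ICP in $\D$ satisfy $\sigma_v=\pi$ for all $v$. For finite
$U\subset V$, \eqref{eq:tri} gives
\begin{equation}\label{eq:sum}
\sum_{v\in U}\sigma_v(s)=\sum_{e=vw\subset U}\bigl(\Theta(e)-A_e(s(v),s(w))\bigr)
+\sum_{\substack{v\in U,\ w\notin U\\ w\sim v}}\ph_{vw}(s(v),s(w)).
\end{equation}

\subsection{Unimodularity, amenability and vertex extremal length}\label{sec:prob}
A random rooted IAG is \emph{unimodular} if
$\E\sum_vF(\rho,v)=\E\sum_vF(v,\rho)$ for every nonnegative Borel function $F$ of
the isomorphism class of the doubly rooted marked map. It is \emph{ergodic} if events
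that do not depend on the root have probability $0$ or $1$; see \cite{AL07}.

A \emph{percolation} is a random subgraph that is jointly unimodular with $(G,\rho)$.
We couple it with the embedding and the angles conditionally independently given
the graph. We call $G$ \emph{invariantly amenable} if $\inf\E[|\partial_EK|/|K|]=0$. Here
$K$ is the cluster of $\rho$, $\partial_EK$ is the set of edges with exactly one end in
$K$, and the infimum is over percolations with finite clusters.

A function $m:V\to[0,\infty)$ is \emph{admissible} if its sum along every infinite
simple path from $\rho$ is at least $1$. The graph is \emph{VEL-parabolic} if there are
admissible functions of arbitrarily small $\ell^2$ norm, and \emph{VEL-hyperbolic}
otherwise. This does not depend on $\rho$. We quote three facts about general graphs.

\begin{itemize}
\item[(F1)] An ergodic, invariantly non-amenable unimodular random graph with
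$\E[\deg(\rho)]<\infty$ has a nonempty percolation with bounded degrees and positive
edge Cheeger constant (\cite[Theorem 3.2]{AHNR16}, after \cite{BLS99}).
\item[(F2)] A connected graph of bounded degree with positive edge Cheeger constant is
transient \cite[Theorem 6.7]{LP16}.
\item[(F3)] A connected infinite graph of bounded degree is VEL-parabolic if and only
if it is recurrent \cite{HS95}.
\end{itemize}

\section{The limit radius}

No bound on the angles is assumed in this section. For finite $W\subset V$, call
$s:V\to(0,\infty]$ a \emph{$W$-barrier} if $s=\infty$ off $W$ and $\sigma_v(s)\le\pi$ for
all $v\in W$.

\begin{lemma}\label{lem:perron}
\textup{(a)} If $s$ is a $W$-barrier and $h:V\to(0,\infty]$ has $\sigma_v(h)=\pi$ on $W$,
then $h\le s$.

\textup{(b)} There is a least $W$-barrier $r_W$. For $v\in W$ it satisfies
$\sigma_v(r_W)=\pi$, and hence $r_W(v)<\infty$.
\end{lemma}

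\begin{proof}
(a) Suppose that $U=\{h>s\}\subset W$ is nonempty. Every term on the right of
\eqref{eq:sum} is strictly smaller for $h$ than for $s$. This gives $\pi|U|<\pi|U|$.

(b) The constant $\infty$ is a barrier, and so is the minimum of two barriers. Hence a
sequence of barriers decreases to the infimum $r_W$ of all barriers. Suppose that
$U=\{r_W=0\}$ is nonempty. By \eqref{eq:tri} and \eqref{eq:lim}, the right side of
\eqref{eq:sum} tends to $\sum_{e\cap U\ne\varnothing}\Theta(e)$ along the sequence. The left
side is at most $\pi|U|$, contrary to Lemma~\ref{lem:euler}. So $r_W>0$, and $r_W$ is a
barrier by continuity. If $\sigma_v(r_W)<\pi$ for some $v\in W$, lowering the value at $v$
slightly would give a smaller barrier.
\end{proof}

If $W\subset W'$, every $W$-barrier is a $W'$-barrier. So $r_W$ decreases as $W$ grows, and
we define the \emph{limit radius}
\[
r(v)=\inf_Wr_W(v)\in[0,\infty).
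\]
It is equivariant under isomorphisms. It is also a Borel function of $(G,v,\Theta)$,
because by (a) each $r_W$ is the unique solution of a finite system of continuous
equations.

\begin{lemma}\label{lem:detect}
\textup{(a)} If $(G,\Theta)$ has an ICP whose disks lie in $\D$, then $r>0$ everywhere.

\textup{(b)} If it has an ICP such that each bounded subset of $\C$ contains only
finitely many disks, then $r\equiv0$.
\end{lemma}

\begin{proof}
(a) By Lemma~\ref{lem:perron}(a), the hyperbolic radii are at most $r_W$ for every $W$.

(b) Multiply the pattern by $t>0$ and let $W=\{v:D_v\subset\D\}$, a finite set. Let $s$
be the hyperbolic radius on $W$ and $\infty$ elsewhere. Suppose that $v\in W$ is adjacent
to $w\notin W$. Shrink $D_w$ by a homothety about a point of $C_v\cap C_w$ until it is a
horodisk. This preserves its angle with $C_v$ and does not enlarge the arc of $C_v$
that it covers. Hence $\sigma_v(s)\le\pi$, so $s$ is a $W$-barrier and $r\le s$. For each
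fixed $v$ we have $s(v)\to0$ as $t\to0$.
\end{proof}

\begin{proposition}\label{prop:negative}
If a unimodular IAG has $r>0$ everywhere almost surely, then
\[
\E[T(\rho)]=-\E\sum_{w\sim\rho}A_{\rho w}(r(\rho),r(w))<0 .
\]
\end{proposition}

\begin{proof}
Let $v$ send $\ph_{vw}(r(v),r(w))$ to each neighbor $w$. By continuity $\sigma_v(r)=\pi$, so
the root sends $\pi$ and therefore receives $\pi$ on average. Now sum \eqref{eq:tri} over
the edges at $\rho$ and take expectations.
\end{proof}

\section{Geometry of the two cases}

Throughout this section, $\theta_e\ge\eps$ for all $e$, where $\eps\in(0,\pi/2)$ is a
constant. Exhaust the plane by increasing closed disks $\Delta_n$, bounded by cycles of
$G$, with $\rho$ in their interiors. Let $r_n=r_W$, where $W$ is the set of interior
vertices of $\Delta_n$. Then $r_n$ decreases to $r$.

\subsection{Finite patterns}
For each face $f\subset\Delta_n$ and each edge $e=vw$ of $f$, take a hyperbolic triangle
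$\tau(e,f)$ with spokes $r_n(v),r_n(w)$ enclosing the angle $\theta_e$. Glue these
triangles along their spokes, and along interior edges by reflection. By $(C_1)$ and
Lemma~\ref{lem:perron}(b) there are no cone points. The resulting surface is simply
connected, and it is bounded by finitely many complete geodesics. It is complete,
because the distances to $p_f$ in the triangles $\tau(e,f)$ combine to a proper
$1$-Lipschitz function. Attaching a half-plane along each boundary geodesic gives a
complete simply connected hyperbolic surface, which is $\Hh^2$.

Thus \emph{the triangles tile a convex ideal polygon} $\Pi_n\subset\D$. We place $z_\rho$
at $0$. For a vertex $v$ of $\Delta_n$, let $D_v$ be the disk with hyperbolic center $z_v$
whose boundary passes through the adjacent points $p_f$. It is a horodisk when
$v\in\partial\Delta_n$. Let $R_n(v)$ be its Euclidean radius, and put $R_n=0$ off $\Delta_n$.

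In either geometry, let $B_v$ be the open disk or horodisk concentric with $D_v$ that is
seen from the points of $C_v$ under the angle $2\eps$. If $D_v$ has radius $a$, the radius
$b$ of $B_v$ is given by $\sinh b=\sin\eps\sinh a$ in $\Hh^2$, and by $b=a\sin\eps$ in $\C$.

\begin{lemma}\label{lem:area}
\textup{(a)} For the pattern of $\Pi_n$, no point of $\D$ lies in three of the $B_v$, and
$\sum_vR_n(v)^2\le2/\sin^2\eps$.

\textup{(b)} For an embedded ICP with Euclidean radii $R$ and a bounded set $X\subset\C$,
we have $\sum\min(R(v),1)^2<\infty$, the sum being over the vertices with a spoke that
meets $X$.
\end{lemma}

\begin{proof}
The \emph{open star} of $v$ is the union of the triangles at $z_v$, with the sides
opposite to $z_v$ removed. No point lies in three open stars. A side $[p_g,z_w]$
opposite to $z_v$ makes an angle at least $\eps$ with the spoke $[p_g,z_v]$, so it misses
$B_v$.

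(a) Since $\Pi_n$ is convex, it follows that $B_v\cap\Pi_n$ lies in the open star of $v$.
The nearest-point projection onto $\Pi_n$ maps each $B_v$ into itself, because $z_v$ is a
point or an ideal vertex of $\Pi_n$. This proves the first claim. A hyperbolic disk of
radius $a$ centered at distance $d$ from $0$ has Euclidean radius
$\sinh a/(\cosh d+\cosh a)$. So $B_v$ has Euclidean radius at least $R_n(v)\sin\eps$, and
the same holds for horodisks by a limit. Comparing Euclidean areas gives the second
claim.

(b) For a face $f\ni v$, let $K_f$ be the interior of the convex hull of $B_v\cup\{p_f\}$.
These sets are rotations of each other about $z_v$. The extent of $K_f$ along a ray from
$z_v$ is a nonincreasing function of the angle between the ray and $[z_v,p_f]$.

Let $y$ lie on an opposite side $[p_g,z_w]$. Then $y\notin K_g$, by the angle bound. Seen
from $z_v$, the point $y$ lies in the direction of the half of the arc $C_v\cap D_w$ next
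to $p_g$. So no spoke of $v$ is closer to $y$ in angle than $[z_v,p_g]$, and $y\notin K_f$
for all $f\ni v$. Hence each $K_f$ lies in the open star of $v$.

If $x\in X\cap[z_v,p_f]$, the homothety with center $x$ and ratio $\min(1,1/R(v))$ maps
$B_v$ into $K_f$. The image is a disk of radius $\min(R(v),1)\sin\eps$ contained in the
$2$-neighborhood of $X$. Compare areas again.
\end{proof}

\subsection{A qualitative Ring Lemma}

\begin{lemma}\label{lem:ring}
If $u\sim v$, then $\liminf_nr_n(v)/r_n(u)>0$. In particular, either $r>0$ everywhere or
$r\equiv0$.
\end{lemma}

\begin{proof}
Suppose not, and put $\lambda_n=r_n(u)$, which is bounded for large $n$. Pass to a
subsequence along which $r_n(w)/\lambda_n$ converges in $[0,\infty]$ for every $w$, with
limit $0$ at $v$. Let $Z$ be the set of vertices with limit $0$, and let $H=G-Z$. Then
$u\in H$. By \eqref{eq:lim}, for each $w\in H$ the edges of $H$ contribute $\pi-o(1)$ to
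$\sigma_w(r_n)$. Since $\ph_e\le\Theta(e)<\pi$, all degrees in $H$ are at least $2$. Also $H$
is infinite, since otherwise $\pi|V(H)|\le\sum_{e\in E(H)}\Theta(e)$, contrary to
Lemma~\ref{lem:euler}.

Let $\Phi$ be the component of the complement of $H$ in the plane that contains $v$. Any
two faces of $G$ in $\Phi$ are joined by crossing finitely many edges with an end in $Z$.
So their points $p_f$ in $\Pi_n$ are at distance $o(\lambda_n)$. Each edge $e$ of
$\partial\Phi$ borders such a face $f$, and both ends of $e$ are in $H$. Hence $\tau(e,f)$
contains a sector with apex $p_f$, angle $\theta_e$ and radius $c_e\lambda_n$, where $c_e>0$
does not depend on $n$. For finitely many edges we can use a common radius
$c\lambda_n$. The sectors then have disjoint interiors and lie in one disk of radius
$(c+o(1))\lambda_n$. Comparing areas gives
\[
\sum_{e\subset\partial\Phi}\theta_e\le2\pi .
\]
As $\theta_e\ge\eps$, the graph $\partial\Phi$ has finitely many edges. It contains $u$. Its
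degrees are at least $2$, since each corner of $\Phi$ lies between two distinct edges of
$H$. So it contains a cycle, and by $(C_1)$ and $(C_2)$ it is exactly the boundary of a
face $g$ of $G$. Since $\Phi$ contains a vertex, it is the exterior of $g$. Then $H$ is
finite, a contradiction.
\end{proof}

\subsection{The parabolic case}

\begin{lemma}\label{lem:carrier}
If $G$ is VEL-parabolic, every embedded ICP has carrier $\C$.
\end{lemma}

\begin{proof}
Suppose that the carrier $\Omega$ omits a point, say $0$. Fix a spoke of $\rho$, and let
$I$ be the range of $|z|$ on it, an interval of positive length. For $t\in I$ the circle
$|z|=t$ is not contained in $\Omega$, because $\Omega$ is simply connected. Discard the
countably many $t$ for which it passes through a corner of a kite.

Follow the circle from the spoke until it first leaves $\Omega$. This arc visits
infinitely many kites, passing from one to the next through a spoke. Two spokes of a
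kite belong to equal or adjacent vertices. So the vertices with a spoke meeting the
circle include an infinite simple path from $\rho$.

Let $q(v)\le\min(2R(v),|I|)$ be the measure of the set of $t\in I$ for which the circle
meets a spoke of $v$. Then $q\in\ell^2$ by Lemma~\ref{lem:area}(b). Integrating over $t$,
every admissible $m$ satisfies $|I|\le\sum_vm(v)q(v)\le\|m\|_2\|q\|_2$. So $G$ is
VEL-hyperbolic.
\end{proof}

\begin{proposition}\label{prop:par}
If $r\equiv0$, then $G$ is VEL-parabolic and $(G,\Theta)$ is ICP-parabolic.
\end{proposition}

\begin{proof}
An infinite simple path from $\rho$ reaches $\partial\Delta_n$, and up to that time its disks
form a chain from $0$ to $\partial\D$. So $2R_n$ is admissible. These functions are bounded
in $\ell^2$ by Lemma~\ref{lem:area}(a), and $R_n\le r_n\to0$ pointwise. Hence they tend
weakly to $0$. By Mazur's lemma, they have convex combinations of arbitrarily small
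norm. These are admissible, so $G$ is VEL-parabolic.

By Lemma~\ref{lem:ring}, along a subsequence $r_n(v)/r_n(\rho)\to R(v)\in(0,\infty)$ for every
$v$. Multiply $\Pi_n$ by $2/r_n(\rho)$. Along a further subsequence, the triangles converge
to nondegenerate Euclidean triangles with spokes $R$. Disjointness of interiors and
the angle sums pass to the limit, so we obtain an embedded ICP. Its carrier is $\C$ by
Lemma~\ref{lem:carrier}.
\end{proof}

\subsection{The hyperbolic case}

\begin{proposition}\label{prop:hyp}
If a unimodular IAG has $r>0$ almost surely, it is almost surely ICP-hyperbolic.
\end{proposition}

\begin{proof}
Along a subsequence, the patterns of the $\Pi_n$ converge to an ICP in $\D$ with
hyperbolic radii $r$. By Lemma~\ref{lem:area}(a), its Euclidean radii are square
summable and no point lies in three of its disks $B_v$. Its hyperbolic triangles are
determined by $r$, and the position of one fixes the positions of its neighbors. So
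the hyperbolic distances $d(z_u,z_v)$ are Borel functions of $(G,\Theta,u,v)$.

Fix an integer $k$, and let $u$ send to $v$ the hyperbolic area of the part of $B_v$
within distance $k$ of $z_u$. Each vertex sends at most twice the area of a disk of
radius $k$. So the root almost surely receives a finite mass. It receives the whole
area of $B_\rho$ from every $u$ with $d(z_u,z_\rho)\le k-r(\rho)$. As $k$ is arbitrary, each
compact subset of $\D$ contains $z_u$ for only finitely many $u$.

The Euclidean radii tend to $0$, so the Euclidean triangles of the pattern are also
locally finite in $\D$. The local homeomorphism into $\D$ that they define is therefore
proper. Hence it is a covering of $\D$, and so a homeomorphism onto $\D$.
\end{proof}

\section{Dichotomy theorem}

\subsection{Proof of Theorem \ref{thm:iag}}
We first prove the implications in \eqref{eq:cycle}.

\smallskip
\noindent\emph{Step 1: if $\sup\Theta<\pi$ and $\E[T(\rho)]\ge0$, then $G$ is almost surely
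VEL-parabolic.}
By ergodicity $\sup\Theta$ is almost surely constant, so Section 4 applies. By
Lemma~\ref{lem:ring} and ergodicity, either $r>0$ almost surely or $r\equiv0$ almost
surely. Proposition~\ref{prop:negative} excludes the first case, and
Proposition~\ref{prop:par} applies in the second.

\smallskip
\noindent\emph{Step 2: the same holds without the bound on $\Theta$.}
For a cell $c$ of $G$, that is, a vertex, an edge or a face, let $|c|$ be its number of
vertices. Put $N=\sum_{c\ni\rho}1/|c|$, so that $N\le1+\deg(\rho)$. For each face $f$, let each
vertex $u$ of $f$ divide equally among the vertices of $f$ the average of $\Theta$ over the
two edges of $f$ at $u$. The root sends $2\pi-T(\rho)$, and by $(C_1)$ it receives
$\sum_{f\ni\rho}(\pi-2\pi/|f|)$. Hence
\begin{equation}\label{eq:gb}
\E[T(\rho)]=2\pi\,\E[N-\deg(\rho)].
\end{equation}
This is the Gauss-Bonnet identity of \cite{GLWZ}, with their transport.

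Let $G'$ be the barycentric subdivision, whose vertices are the cells of $G$. Every
$3$-cycle of $G'$ consists of an incident vertex, edge and face, so it bounds a face of
$G'$. Thus $G'$ with the constant angle $\pi/3$ is an IAG. Root it by the law
\[
\E'[\psi(G',\rho')]=\frac1{\E[N]}\,\E\sum_{c\ni\rho}\frac{\psi(G',c)}{|c|}.
\]
This law is unimodular: given a transport $F$ on $G'$, apply the mass transport
principle on $G$ to $\sum_{c\ni u,\,c'\ni v}F(c,c')/(|c||c'|)$. It inherits ergodicity from $G$.
In $G'$ the vertex $\rho$ has degree $2\deg(\rho)$, and an edge or face $c$ has degree $2|c|$.
So $\sum_{c\ni\rho}\deg_{G'}(c)/|c|=6\deg(\rho)$. By \eqref{eq:gb}, the characteristic
$T'=2\pi-\frac\pi3\deg_{G'}$ satisfies
\[
\E'[T'(\rho')]=\E[T(\rho)]/\E[N]\ge0 .
\]
By Step 1, $G'$ is almost surely VEL-parabolic. If $m'$ is admissible on $G'$ for paths
from $\rho$, then $m(v)=m'(v)+\max_{e\ni v}m'(e)$ is admissible on $G$, and
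$\|m\|_2\le2\|m'\|_2$. So $G$ is VEL-parabolic.

\smallskip
\noindent\emph{Step 3: if $G$ is almost surely VEL-parabolic, it is invariantly amenable.}
Otherwise, by (F1)--(F3), $G$ has a connected VEL-hyperbolic subgraph. Admissible
functions restrict to subgraphs, so $G$ is VEL-hyperbolic.

\smallskip
\noindent\emph{Step 4: if $G$ is invariantly amenable, then $\E[T(\rho)]=0$.}
For finite nonempty $K\subset V$,
\[
\sum_{v\in K}T(v)=\Bigl(\pi|K|-\sum_{e\subset K}\Theta(e)\Bigr)
+\Bigl(\pi|K|-\sum_{e\cap K\ne\varnothing}\Theta(e)\Bigr).
\]
The two terms have opposite signs by Lemma~\ref{lem:euler}, and they differ by at most
$\pi|\partial_EK|$. Now let $K$ be the cluster of $\rho$ in a percolation with finite
clusters, and let each vertex $v$ divide $2\pi-T(v)$ equally over its cluster. Then
\[
\bigl|\E[T(\rho)]\bigr|=\Bigl|\E\Bigl[\frac1{|K|}\sum_{v\in K}T(v)\Bigr]\Bigr|
\le\pi\,\E\Bigl[\frac{|\partial_EK|}{|K|}\Bigr],
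\]
and the right side can be made arbitrarily small.

\smallskip
This proves \eqref{eq:cycle}. Hence $\E[T(\rho)]\le0$ and (1)--(3) are equivalent. By
ergodicity, the alternatives in parentheses are their negations. Condition (5) is
covered by (F3). The last assertion of the theorem follows from
Lemma~\ref{lem:detect}(a) and Proposition~\ref{prop:negative}.

For (4), assume $\sup\Theta<\pi$. Propositions~\ref{prop:negative} and~\ref{prop:par},
together with \eqref{eq:cycle}, identify the two cases of Step 1:
\begin{equation}\label{eq:cases}
\E[T(\rho)]=0\iff r\equiv0\ \text{a.s.},\qquad
\E[T(\rho)]<0\iff r>0\ \text{a.s.}
\end{equation}
By Propositions~\ref{prop:par} and~\ref{prop:hyp}, $(G,\Theta)$ is ICP-parabolic in the first
case and ICP-hyperbolic in the second. Lemma~\ref{lem:detect} gives both converses.
\qed

\subsection{Proof of Theorem \ref{thm:ihp}}
Let $(G,\rho,\Theta)$ be the dual IAG, so that $T_P(f_\rho)=T(\rho)$ and $\E[T(\rho)]\le0$.
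Consider any IHP with this dual, and let $\Lambda\ne\varnothing$ be the accumulation set
of its vertices. Every point of a closed cap $D_v$ is either a vertex, which is
isolated, or an interior point of some cap. So $\Lambda$ misses all the closed caps.

Projection from a point of $\Lambda$ therefore gives an ICP in $\C$. Its open disks
contain no vertices, so $\tau(e,f)$ lies in the Voronoi cell of $p_f$, which is convex
and contains its three corners. Voronoi cells have disjoint interiors, and so do the
triangles at a single $p_f$. Thus this ICP is embedded.

If the polyhedron is parabolic, each bounded subset of $\C$ contains finitely many
vertices, and hence finitely many disks. If it is hyperbolic, all its caps lie on one
side of the circle $\Lambda$, and a M\"obius map puts them in $\D$.
Lemma~\ref{lem:detect} and \eqref{eq:cases} now give the ``if'' parts of (1) and (2).

If $\E[T(\rho)]=0$, then $G$ is VEL-parabolic, and the ICP of $P$ has carrier $\C$ by
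Lemma~\ref{lem:carrier}. So the vertices of $P$ accumulate only at $\infty$.

If $\E[T(\rho)]<0$, there is an embedded ICP in $\D$ with carrier $\D$, and none with
carrier $\C$. For any pattern of the first kind, the diameters of the triangles tend
to $0$ by Lemma~\ref{lem:area}(b). As the triangles tile $\D$, the points $p_f$ accumulate
exactly on $\partial\D$, and their convex hull is a hyperbolic IHP. If $P$ is uniformized,
its own pattern must be of this kind. \qed

\section{Related topics}

\paragraph{\emph{\textbf{1. Deterministic graphs}}}
Sections 3 and 4 use unimodularity only in Propositions~\ref{prop:negative}
and~\ref{prop:hyp}. In particular, every IAG with $\sup\Theta<\pi$ is ICP-parabolic if and
only if its limit radius vanishes, whatever its degrees.

\medskip
\paragraph{\emph{\textbf{2. Boundary theory}}}
The paper \cite{GLWZ} also proves a quantitative Ring Lemma, and uses it to identify
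the Poisson boundary and the speed of the random walk under a third moment
assumption. Those results are separate from the classification and are not reproved
here.

\end{document}
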